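\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{problem}{Open Problem}

\newcommand{\acc}{\mathsf{ACC}^0}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\NOR}{\mathsf{NOR}}
\newcommand{\maj}{\mathsf{MAJORITY}}
\newcommand{\tdeg}{\overline{\deg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\title{Near-Optimal Degree Lower Bounds for\\ Torus Polynomials Approximating AND}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
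\maketitle

\begin{abstract}
A torus polynomial \(\eps\)-approximates a Boolean function \(f\) if, modulo one,
it is within \(\eps\) of \(f/2\) on every input. The model was proposed as a route
to lower bounds against \(\acc\). Krishan and Vishwanathan (ITCS 2026) showed that
\(\AND\) needs degree \(\Omega(\log(1/\eps))\), and that symmetric polynomials for
\(\AND\) need degree \(\Omega(\sqrt{n/\log n})\) at error \(1/(20n)\).
We strengthen both theorems.
\begin{itemize}
\item The degree of \(\AND\) is \((2+o(1))\log_2(1/\eps)\) whenever
  \(2^{-o(n)}\le\eps\le n^{-\omega(1)}\). Only its order of magnitude was known.
\item The symmetric lower bound holds already at error \(n^{-1/2}\), and the
  exponent \(1/2\) is best possible.
\item For \(2^{-n}\le\eps\le n^{-11}\), symmetric polynomials for \(\AND\) need
  degree \(\Omega(\sqrt{n\log(1/\eps)/\log n})\). Krishan and Vishwanathan proved
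  this trade-off for \(\maj\) and left it open for \(\AND\).
\end{itemize}
Consequently, for every error \(2^{-n}\le\eps<1/4\), the symmetric degree of
\(\AND\) equals \(\min\{1/\eps,\sqrt{n\log(1/\eps)}\}\) up to a factor
polylogarithmic in \(n\).
\end{abstract}

\section{Introduction}

The class \(\acc\) consists of the functions computed by polynomial-size,
constant-depth circuits with Boolean gates and gates that count modulo a fixed
integer. Whether it contains \(\maj\) is a long-standing question. Bhrushundi,
Hosseini, Lovett and Rao~\cite{BHLR} proposed to study this question through real
polynomials read modulo one.

\begin{definition}[\cite{BHLR}]\label{def:torus}
Let \(f:\{0,1\}^n\to\{0,1\}\) and \(0<\eps<1/4\). A real multilinear polynomial
\(P\) is a \emph{torus polynomial that \(\eps\)-approximates \(f\)} if there is
\(Z:\{0,1\}^n\to\Z\) with \(|P(x)-Z(x)-f(x)/2|\le\eps\) for all \(x\). We call
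\(Z\) the \emph{integer part} of \(P\). The least degree of such a \(P\) is
\(\tdeg_\eps(f)\).
\end{definition}

They showed that functions in \(\acc\) have polylogarithmic degree at
inverse-polynomial error. Lower bounds in this model are hard to obtain, because
\(Z\) is unrestricted. Our subject is the most basic test case, the function
\(\AND\). Throughout, \(\log\) is to base two.

\subsection{Previous Work}

We start from the following results of Krishan and Vishwanathan.

\begin{theorem}[\cite{KV}]\label{thm:kv}
For \(\eps\ge2^{-n}\), we have \(\tdeg_\eps(\AND_n)=\Omega(\log(1/\eps))\).
A symmetric torus polynomial that \(\frac1{20n}\)-approximates \(\AND_n\) has
degree \(\Omega(\sqrt{n/\log n})\).
\end{theorem}

Their proof of the first statement gives \(\log(1/\eps)-O(1)\). Osaki and
Mori~\cite{OM} later proved \(\tdeg_\eps(\AND_n)=O(\log(n/\eps))\). This settles
the order of magnitude at inverse-polynomial error and below, but not the leading
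constant.

For symmetric polynomials, two upper bounds are relevant. First, \(\AND_n\) has a
symmetric torus approximation of degree \(\log^{O(1)}(n/\eps)/\eps\)~\cite{BHLR}.
Second, it has an ordinary real approximation of degree
\(O(\sqrt{n\log(1/\eps)})\)~\cite{BCWZ}, which becomes a symmetric torus
approximation after symmetrizing and halving. At errors \(\eps\ge1/(20n)\),
fixing variables in Theorem~\ref{thm:kv} gives a lower bound of only about
\(\eps^{-1/2}\). At small errors, \cite{KV} proves the trade-off
\(\Omega(\sqrt{n\log^r n})\) for \(\maj\) at error
\(2^{-\Omega(\log^{r+1}n)}\), for fixed \(r\), and asks for the same bound for
\(\AND\).

Finally, \cite{KV} proposes to prove lower bounds for \(\maj\) by ruling out more
and more integer parts \(Z\). Wesonga~\cite{W} showed that a degree-\(d\)
approximation with error at most \(1/8\), whose integer part ranges over an
interval of width \(B\), satisfies \(d(B+1)=\Omega(n)\).

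\subsection{Our Results}

Our first result gives the leading constant for general torus polynomials.

\begin{theorem}\label{thm:and}
Let \(0<\eps<1/4\) and \(k=\log(1/\eps)\). For every \(n\),
\[
2k-2\log k-\frac{12k^2}{n}-7\ \le\ \tdeg_\eps(\AND_n)\ \le\ \lceil 2k+\log n\rceil .
\]
In particular, \(\tdeg_\eps(\AND_n)=(2+o(1))k\) if \(k=\omega(\log n)\) and
\(k=o(n)\).
\end{theorem}

The new part is the lower bound. The upper bound is the construction
of~\cite{OM}, with its parameters chosen to save a constant factor.

For symmetric polynomials, we tolerate a much larger error than
Theorem~\ref{thm:kv} does.

\begin{theorem}\label{thm:sym}
Let \(n\ge2\), \(0<\eps<1/4\) and \(N=\min\{n,\eps^{-2}\}\). A symmetric torus
polynomial that \(\eps\)-approximates \(\AND_n\) has degree
\(\Omega(\sqrt{N/\log N})\).
\end{theorem}

Thus degree \(\Omega(\sqrt{n/\log n})\) is needed already at error \(n^{-1/2}\).
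By the upper bound of~\cite{BHLR}, this is false at error \(n^{-1/2+\alpha}\) for
every fixed \(\alpha>0\). At small errors, we prove the trade-off asked for
in~\cite{KV}.

\begin{theorem}\label{thm:tradeoff}
Let \(2^{-n}\le\eps\le n^{-11}\). A symmetric torus polynomial that
\(\eps\)-approximates \(\AND_n\) has degree
\(\Omega\bigl(\sqrt{n\log(1/\eps)/\log n}\bigr)\).
\end{theorem}

Using Theorem~\ref{thm:sym} for \(\eps\ge n^{-11}\), Theorem~\ref{thm:tradeoff}
for smaller \(\eps\), and the two upper bounds quoted above, we cover the whole
range of errors.

\begin{corollary}
For \(2^{-n}\le\eps<1/4\), the least degree of a symmetric torus polynomial that
\(\eps\)-approximates \(\AND_n\) is within a factor \(\log^{O(1)}n\) of
\(\min\{1/\eps,\sqrt{n\log(1/\eps)}\}\).
\end{corollary}

Similar arguments give two statements about \(\maj\). The first yields
\(\Omega(\sqrt n)\) at error \(\frac1{20n}\), where~\cite{BHLR} has
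\(\Omega(\sqrt{n/\log n})\). The second rules out integer parts of
quasipolynomial size at that error, where~\cite{W} rules out size \(o(n/d)\).

\begin{theorem}\label{thm:majsym}
Fix \(\alpha>0\), and let \(2^{-n}\le\eps\le n^{-1/2-\alpha}\). A symmetric torus
polynomial that \(\eps\)-approximates \(\maj_n\) has degree
\(\Omega_\alpha\bigl(\sqrt{n\log(1/\eps)/\log n}\bigr)\).
\end{theorem}

\begin{theorem}\label{thm:lift}
If a torus polynomial of degree at most \(\sqrt n\) approximates \(\maj_n\) with
error \(\frac1{20n}\), then its integer part satisfies
\(\max_x|Z(x)|\ge n^{(1/4-o(1))\log n}\).
\end{theorem}

We do not determine \(\tdeg_\eps(\AND_n)\) at constant error, and logarithmic
gaps remain in the symmetric case. None of our results implies a lower bound
against \(\acc\).

\subsubsection*{Our Method}

We use the witnesses of~\cite{KV}. These are integer vectors \(\gamma\) that are
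orthogonal to all low-degree polynomials and have odd inner product with \(f\).
If \(\eta\) is the error of an approximation, then
\(\langle\gamma,\eta\rangle\in\frac12+\Z\). In~\cite{KV}, one \(\gamma\) is fixed
in advance and this inner product is bounded by \(\eps\|\gamma\|_1\). For
Theorems~\ref{thm:and} and~\ref{thm:sym}, we choose \(\gamma\) after seeing
\(\eta\), so that the sum has square-root cancellation.

The obstacle in Theorem~\ref{thm:tradeoff} is different. The pigeonhole principle
gives short vectors, but it does not control the parity of the one entry that
\(\AND\) sees. We use a short vector only to show that the rounded values of the
polynomial satisfy some linear recurrence. A determinant estimate then shows that
they satisfy an explicit cyclotomic recurrence, whose end coefficients are
\(\pm1\).

\subsubsection*{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:general} treats general
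polynomials and proves Theorems~\ref{thm:and} and~\ref{thm:lift}.
Section~\ref{sec:sym} contains all the results on symmetric polynomials.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sets and Boolean Points}

We identify a Boolean point with its set of ones. Substituting \(1-x_i\) for each
\(x_i\) preserves degree and symmetry. So we may replace \(\AND\) by \(\NOR\),
which equals \(1\) only at the empty set. Setting variables to zero turns an
approximation of \(\NOR\) into an approximation of \(\NOR\) on fewer variables.
This also preserves symmetry and does not raise the degree.

\subsection{Symmetric Polynomials and Integer Sequences}

\begin{definition}
An integer sequence \(F(0),\dots,F(n)\) is \emph{\((d,\delta)\)-close} if there is
a real univariate polynomial \(p\) of degree at most \(d\) such that
\(\eta(w)=F(w)-p(w)\) satisfies \(|\eta(w)|\le\delta\) for \(0\le w\le n\). For
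\(A=\sum_wA_wz^w\in\C[z]\) of degree at most \(n\), we write
\(\lambda_F(A)=\sum_wA_wF(w)\).
\end{definition}

We have \(\sum_wA_w\binom wj=A^{(j)}(1)/j!\). Hence
\begin{equation}\label{eq:kill}
\lambda_F(A)=\sum_wA_w\eta(w)\qquad\text{whenever }(z-1)^{d+1}\text{ divides }A.
\end{equation}

On the cube, a symmetric polynomial \(P\) of degree \(d\) is a polynomial of
degree at most \(d\) in the Hamming weight. If \(P\) \(\eps\)-approximates a
symmetric function \(f\), then \(F=2Z+f\) depends only on the weight and is a
\((d,2\eps)\)-close sequence. We call it the \emph{sequence of \(P\)}. For
\(f=\NOR\), only \(F(0)\) is odd, so
\begin{equation}\label{eq:parity}
\lambda_F(A)\equiv A(0)\pmod2\qquad\text{for all }A\in\Z[z]\text{ of degree at most }n.
\end{equation}

\section{Lower Bounds for General Torus Polynomials}\label{sec:general}

\subsection{The Degree of \textsf{AND}}

For a finite set \(X\) and \(g:2^X\to\R\), define
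\[
\|g\|_X^2=\sum_{S\subseteq X}\binom{|X|}{|S|}^{-1}g(S)^2 .
\]
Every Hamming layer has total weight one. In particular,
\(g(\emptyset)^2\le\|g\|_X^2\). For a nonempty \(B\subseteq X\), define
\(\partial_Bg:2^{X\setminus B}\to\R\) by \(\partial_Bg(S)=g(S\cup B)-g(S)\).

The next lemma finds a difference that multiplies the squared norm by little more
than \(2\). Its proof is van der Corput's differencing argument, carried out
along a random chain as in Lubell's proof of Sperner's theorem.

\begin{lemma}\label{lem:diff}
Let \(g:2^X\to\R\), and let \(1\le b\le|X|\) be an integer. There is
\(B\subseteq X\) with \(1\le|B|\le b\) and
\[
\|\partial_Bg\|_{X\setminus B}^2\le\Bigl(2+\frac2b\Bigr)\|g\|_X^2 .
\]
\end{lemma}

\begin{proof}
Let \(\ell=|X|\), and let \(\emptyset=C_0\subset\dots\subset C_\ell=X\) be a
uniformly random maximal chain. Put \(a_i=g(C_i)\) for \(0\le i\le\ell\), and
\(a_i=0\) for all other integers \(i\). Then \(\|g\|_X^2=\E\sum_ia_i^2\).

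Let \(D_t\) be the mean of \(\|\partial_Bg\|_{X\setminus B}^2\) over the sets
\(B\) of size \(t\). If \(B\) is a uniform such set and \(S\) is a uniform
\(i\)-subset of \(X\setminus B\), then \((S,S\cup B)\) is distributed as
\((C_i,C_{i+t})\). Therefore
\[
D_t=\E\sum_{i=0}^{\ell-t}(a_{i+t}-a_i)^2\le\E\sum_{i\in\Z}(a_{i+t}-a_i)^2 .
\]
For a set \(I\) of \(b+1\) consecutive integers,
\[
\sum_{i,j\in I,\ i<j}(a_j-a_i)^2
=(b+1)\sum_{i\in I}a_i^2-\Bigl(\sum_{i\in I}a_i\Bigr)^2
\le(b+1)\sum_{i\in I}a_i^2 .
\]
Sum this over all \(I\). Each index lies in \(b+1\) of these sets, and each pair
at distance \(t\le b\) lies in \(b+1-t\) of them. We obtain
\[
\sum_{t=1}^b(b+1-t)D_t\le(b+1)^2\|g\|_X^2 .
\]
The weights on the left add up to \(b(b+1)/2\). So
\(D_t\le(2+2/b)\|g\|_X^2\) for some \(t\), and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:and}]
\emph{Lower bound.} Let \(P\) be an \(\eps\)-approximation of \(\NOR_n\) of
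degree \(d\), and put \(m=d+1\). If \(m>2k\), there is nothing to prove. If
\(m>n\), then \(d\ge n\ge2k-k^2/n\). So assume \(m\le\min\{2k,n\}\), and put
\(b=\min\{m,\lfloor n/m\rfloor\}\).

Set all variables outside a set \(X\) of size \(mb\) to zero. The function
\(\eta=Z+\NOR/2-P\) satisfies \(\|\eta\|_X^2\le(mb+1)\eps^2\). Apply
Lemma~\ref{lem:diff} \(m\) times, which is possible because at least \(b\)
variables remain before each application. We obtain disjoint nonempty sets
\(B_1,\dots,B_m\) such that \(\partial=\partial_{B_m}\cdots\partial_{B_1}\)
satisfies
\[
(\partial\eta(\emptyset))^2\le(2+2/b)^m(mb+1)\eps^2 .
\]
Each difference lowers the degree of a polynomial, so \(\partial P=0\). Also,
\(\partial Z(\emptyset)\in\Z\) and \(\partial\NOR(\emptyset)=(-1)^m\). Hence
\(\partial\eta(\emptyset)\in\frac12+\Z\), and the left side is at least \(1/4\).
Taking logarithms gives
\[
2k\le m+2+\log(m^2+1)+\frac{3m}{2b}.
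\]
Since \(m\le2k\) and \(k>2\), we have \(\log(m^2+1)\le2\log k+2.5\). Moreover,
\(m/b\le\max\{1,2m^2/n\}\le1+8k^2/n\). It follows that
\(d=m-1\ge2k-2\log k-12k^2/n-7\).

\emph{Upper bound.} As in~\cite{OM}, we average random parities. We take their
number to be a power of two, so that no coefficient needs rounding. Let
\(D=\lceil2k+\log n\rceil\). The \(\{0,1\}\)-valued parity of the variables in
\(S\) is
\[
\pi_S(x)=\sum_{\emptyset\ne T\subseteq S}(-2)^{|T|-1}\prod_{i\in T}x_i .
\]
Choose \(S_1,\dots,S_{2^D}\) independently and uniformly, and put
\(P=\frac12-2^{-D}\sum_j\pi_{S_j}\). Then \(P(0)=\frac12\). For \(x\ne0\),
Hoeffding's inequality gives
\(\Pr[|P(x)|>\eps]\le2e^{-2\eps^22^D}\le2e^{-2n}<2^{-n}\). So some choice of
\(P\) \(\eps\)-approximates \(\NOR_n\). Its monomials of degree greater than
\(D\) have integer coefficients, and can be deleted.
\end{proof}

Our lower bound does not see the term \(\log n\), which dominates the upper bound
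when the error is large.

\begin{problem}
Is \(\tdeg_\eps(\AND_n)=\Omega(\log n)\) for some constant \(\eps>0\)?
\end{problem}

\subsection{Integer Parts for \textsf{MAJORITY}}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let \(P\) be the polynomial, let \(d\le\sqrt n\) be its degree, and put
\(m=\lceil\log n\rceil\). Choose a uniform set \(S\) of \(m\) variables and a
uniform assignment \(y\) to the other variables. Let \(Y\) be the coefficient of
\(\prod_{i\in S}x_i\) in the restriction of \(P\) by \(y\).

With probability \(\Omega(n^{-1/2})\), the weight of \(y\) is
\(\lceil n/2\rceil-m\). In that event \(\maj\) restricts to \(\AND_m\). Since
\(Y\) is an alternating sum of the \(2^m\) values of the restriction, we then have
\(|Y|\ge\frac12-\frac{2^m}{20n}\ge\frac14\). Thus \(\E Y^2=\Omega(n^{-1/2})\).

In terms of the Fourier expansion \(P=\sum_T\widehat P(T)\chi_T\), we have
\(Y=(-2)^m\sum_{T\supseteq S}\widehat P(T)\chi_{T\setminus S}(y)\). By Parseval's
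identity,
\[
\E Y^2=4^m\sum_T\widehat P(T)^2\Pr[S\subseteq T]\le(4d/n)^m\max_xP(x)^2 .
\]
So \(\max_x|P(x)|=\Omega\bigl(n^{-1/4}(\sqrt n/4)^{m/2}\bigr)\). The theorem
follows from \(|Z|\ge|P|-1\).
\end{proof}

\section{Lower Bounds for the Symmetric Case}\label{sec:sym}

We first show that a sequence close to a low-degree polynomial satisfies an exact
linear recurrence. Obtaining recurrences from the pigeonhole principle goes back
to Thue and Pisot; see~\cite{Salem}. To allow errors as large as \(n^{-1/2}\), we
include the rounded error sums in the pigeonholes. This device comes from the
partial colouring method of Beck and Spencer~\cite{Spencer}.

\begin{lemma}\label{lem:rec}
There is a constant \(c_0>0\) such that the following holds for all large \(n\).
Let \(F(0),\dots,F(n)\) be \((d,\delta)\)-close, and let \(H\ge1\) be an integer
with
\[
\delta H\sqrt n\le c_0,\qquad (d+1)^2\log n\le c_0n\log(H+1),\qquad d+1\le c_0n .
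\]
Then there is \(\psi\in\Z[z]\) of degree less than \(n/10\), with \(\psi(0)\ne0\)
and all coefficients in \([-H,H]\), such that \(\lambda_F(z^s\psi)=0\) for
\(0\le s\le n-\deg\psi\).
\end{lemma}

\begin{proof}
Put \(m=\lfloor n/10\rfloor\), and extend \(\eta\) by zero to all of \(\Z\). For
\(b=(b_0,\dots,b_{m-1})\in\{0,\dots,H\}^m\) and \(-m<s\le n\), define
\[
Y_s(b)=\sum_i\Bigl(b_i-\frac H2\Bigr)\eta(s+i),\qquad
y_s(b)=\Bigl\lfloor Y_s(b)+\frac12\Bigr\rfloor .
\]
For uniform \(b\), independence gives \(\E Y_s^2\le mH^2\delta^2/4\le c_0^2/40\).
If \(y_s\ne0\), then \(|Y_s|\ge\frac12\) and \(|y_s|\le2|Y_s|\). Hence
\(|y_s|\le4Y_s^2\) in all cases. There are at most \(2n\) indices \(s\), so
\(\E\|y\|_1\le c_0n/2\). Therefore at least half of all \(b\) satisfy
\(\|y(b)\|_1\le c_0n\). For these \(b\), the number of possible vectors \(y(b)\)
is at most
\[
2^{c_0n}\binom{3n}{\lfloor c_0n\rfloor}\le2^{m/4},
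\]
provided that \(c_0\) is small enough.

Next, consider the moments \(\sum_ib_i\binom ij\) for \(0\le j\le d\). Each is an
integer in \([0,Hn^{d+1}]\). So the number of possible moment vectors is at most
\[
(H+1)^{d+1}n^{(d+1)^2}\le(H+1)^{2c_0n}\le(H+1)^{m/4}.
\]
Since \(\frac12(H+1)^m>2^{m/4}(H+1)^{m/4}\), two distinct vectors \(b,b'\) have
the same moments and the same vector \(y\).

Write \(\sum_i(b_i-b_i')z^i=z^t\psi(z)\) with \(\psi(0)\ne0\). Equality of the
moments means that \((z-1)^{d+1}\) divides \(\psi\). By~\eqref{eq:kill}, for
\(0\le s\le n-\deg\psi\),
\[
\lambda_F(z^s\psi)=Y_{s-t}(b)-Y_{s-t}(b').
\]
The left side is an integer, and the right side has absolute value less than one.
So both vanish.
\end{proof}

Two of our theorems follow directly.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The degree is at least one, so we may assume that \(N\) is large. Restrict the
approximation of \(\NOR\) to
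\(n'=\min\{n,\lfloor c_0^2/(4\eps^2)\rfloor\}=\Theta(N)\) variables, and let \(F\)
be its sequence. Suppose that the degree is at most a small enough constant times
\(\sqrt{n'/\log n'}\). Then Lemma~\ref{lem:rec} applies with \(H=1\) and
\(\delta=2\eps\). It gives \(\psi\) with \(\psi(0)=\pm1\) and
\(\lambda_F(\psi)=0\), contradicting~\eqref{eq:parity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:majsym}]
Let \(F\) be the sequence of the approximation, and put
\(H=\lfloor c_0/(2\eps\sqrt n)\rfloor\). For large \(n\), we have \(H\ge1\) and
\(\log(H+1)=\Omega_\alpha(\log(1/\eps))\). If the degree is at most a small
enough multiple of \(\sqrt{n\log(1/\eps)/\log n}\), then Lemma~\ref{lem:rec}
gives a recurrence \(\psi\). Divide \(\psi\) by the greatest common divisor of
its coefficients, and let \(j\) be the largest index with \(\psi_j\) odd. The
value \(F(w)\) is odd exactly when \(w\ge\lceil n/2\rceil\). So
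\(\lambda_F(z^s\psi)\) is odd for \(s=\lceil n/2\rceil-j\), a contradiction.
\end{proof}

\subsection{Error-Degree Trade-off for \textsf{AND}}

The last proof fails for \(\NOR\), because \(\psi(0)\) can be even when \(H>1\).
The same difficulty arises in~\cite{KV}, where it leads to a conjecture about
shortest lattice vectors. We avoid that conjecture by showing that the recurrence
can be taken to be cyclotomic.

\begin{theorem}\label{thm:cyc}
There is a constant \(c_1>0\) such that the following holds for all large \(n\)
and all real \(r\) with \(11\le r\le n/\log n\). There is a product \(g\) of
cyclotomic polynomials, of degree at most \(n/12\), such that every
\((d,2n^{-r})\)-close sequence \(F(0),\dots,F(n)\) with \(d\le c_1\sqrt{nr}\)
satisfies
\[
\lambda_F(z^sg)=0\qquad\text{for }0\le s\le n-\deg g .
\]
\end{theorem}

Before proving this statement, we deduce the trade-off from it.

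\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Write \(\eps=n^{-r}\), so that \(11\le r\le n/\log n\). Let \(F\) be the sequence
of an approximation of \(\NOR_n\) of degree \(d\). Since \(g(0)=\pm1\), the number
\(\lambda_F(g)\) is odd by~\eqref{eq:parity}. Theorem~\ref{thm:cyc} therefore
forces \(d>c_1\sqrt{nr}\).
\end{proof}

We obtain \(g\) from a fractional power of a Vandermonde determinant. Mignotte
and Waldschmidt~\cite{MW} used this determinant to study algebraic numbers close
to \(1\). Below, \(\Phi_q\) is the \(q\)-th cyclotomic polynomial, and
\(\varphi(q)\) is its degree.

\begin{construction}\label{cons:g}
Given \(n\) and \(r\), put \(Q=\lfloor\sqrt{n/(2r)}\rfloor\) and
\(V(z)=\prod_{j=1}^{Q-1}(z^j-1)^{Q-j}\). For \(q<Q\), let \(\nu_q\) be \(r/Q\)
times the multiplicity of \(\Phi_q\) in \(V\). For a root of unity \(\zeta\) of
order \(q<Q\), let \(\theta_\zeta=\nu_q-\lfloor\nu_q\rfloor\). Define
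\[
g(z)=\prod_{q<Q}\Phi_q(z)^{\lfloor\nu_q\rfloor},\qquad
U(z)=\prod_{\zeta\ne z}|z-\zeta|^{\theta_\zeta},
\]
where \(\zeta\) ranges over the roots of unity of order less than \(Q\).
\end{construction}

\begin{lemma}\label{lem:g}
For large \(n\), the polynomial \(g\) has degree at most \(n/12\), and has a zero
of order at least \(\sqrt{nr}/4\) at \(1\). On the circle \(|z|=1+1/n\), we have
\(|g(z)|\,U(z)\le2n^{r/4}\).
\end{lemma}

\begin{proof}
Since \(\deg V=(Q^3-Q)/6\), we have \(\deg g\le(r/Q)\deg V\le n/12\). The bound
\(r\le n/\log n\) makes \(Q\) tend to infinity with \(n\). So
\(\nu_1=r(Q-1)/2=(1-o(1))\sqrt{nr/8}\), which gives the second claim.

For \(|z|=1\), we have \(|V(z)|=|\det(z^{ij})_{0\le i,j<Q}|\le Q^{Q/2}\) by
Hadamard's inequality. The maximum principle gives
\(|V(z)|\le|z|^{\deg V}Q^{Q/2}\) for \(|z|\ge1\). Hence, for \(|z|=1+1/n\),
\[
|g(z)|\,U(z)=|V(z)|^{r/Q}\le(1+1/n)^{n/12}Q^{r/2}\le2n^{r/4}.\qedhere
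\]
\end{proof}

We also need a polynomial that behaves like \(U\). The following lemma is an
elementary case of the classical approximation of a subharmonic function by the
logarithm of the modulus of an analytic function. We prove it at the end of the
section.

\begin{lemma}\label{lem:round}
Let \(\mathcal A\) be a set of fewer than \(n\) complex numbers. There is
\(B\in\C[z]\), of degree at most \(Q^2\), such that
\[
|B(z)|\le27n\,U(z)\quad\text{for }|z|=1+1/n,\qquad
|B(\alpha)|\ge\frac{U(\alpha)}{12n^5}\quad\text{for }\alpha\in\mathcal A .
\]
\end{lemma}

We now bound one Hankel determinant from both sides, in the manner of the
rationality criteria of Kronecker and Pisot (see~\cite{Salem}).

\begin{proof}[Proof of Theorem~\ref{thm:cyc}]
Take \(g\) from Construction~\ref{cons:g}, and note that \(Q^2\le n/22\). If
\(c_1\) is small enough, then \((z-1)^{d+1}\) divides \(g\), and
Lemma~\ref{lem:rec} applies with \(\delta=2n^{-r}\) and
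\(H=\lfloor n^{r-1}\rfloor\). Let \(\psi\) be the resulting recurrence. Put
\(u_s=\lambda_F(z^sg)\in\Z\) for \(0\le s\le n-\deg g\). Suppose, for a
contradiction, that some \(u_s\) is nonzero.

\emph{The determinant.} For \(0\le s\le n-\deg g-\deg\psi\), we have
\[
\sum_i\psi_iu_{s+i}=\sum_jg_j\lambda_F(z^{s+j}\psi)=0 .
\]
So \(u\) extends to an infinite rational sequence that satisfies the recurrence
\(\psi\). Define a linear functional \(\mu\) on \(\C[z]\) by \(\mu(z^s)=u_s\). The
polynomials \(v\in\Q[z]\) with \(\mu(v\,\Q[z])=0\) form a proper ideal containing
\(\psi\). Let \(h\in\Z[z]\) be a primitive generator of this ideal. Let \(m\) be
its degree, \(a\) its leading coefficient, and \(\alpha_1,\dots,\alpha_m\) its
roots with multiplicity. Then \(1\le m<n/10\).

By the choice of \(h\), the form \((v,v')\mapsto\mu(vv')\) is nondegenerate on
\(\Q[z]/(h)\). So \(\Delta=\det(u_{i+j})_{0\le i,j<m}\) is a nonzero integer. For
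any \(B\in\C[z]\), multiplication by \(B\) on \(\C[z]/(h)\) has determinant
\(\prod_lB(\alpha_l)\). Therefore
\begin{equation}\label{eq:hankel}
\det\bigl(\mu(z^{i+j}B)\bigr)_{0\le i,j<m}=\Delta\prod_{l=1}^mB(\alpha_l).
\end{equation}

\emph{The lower bound.} Put \(L=\lfloor n/2\rfloor\), and apply~\eqref{eq:hankel}
to \(B=(T-z)^L\) for a variable \(T\). Since \(2m+L\le n-\deg g\), the left side
involves only the original integers \(u_s\). So
\(\Delta\,a^{-L}h(T)^L\in\Z[T]\). By Gauss's lemma, \(h^L\) is primitive. Hence
\(a^L\) divides \(\Delta\), and \(|\Delta|\ge|a|^L\).

Let \(h_1\in\Z[z]\) be an irreducible factor of \(h\) with leading coefficient
\(a_1\), and let \(q<Q\). Consider the product of \(|\alpha-\zeta|\) over all
pairs \(\alpha\ne\zeta\) with \(h_1(\alpha)=\Phi_q(\zeta)=0\). If
\(h_1=\pm\Phi_q\), this is the absolute value of the discriminant of \(\Phi_q\).
Otherwise it is \(|\mathrm{Res}(h_1,\Phi_q)|\,|a_1|^{-\varphi(q)}\), and the
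resultant is a nonzero integer. In both cases the product is at least
\(|a_1|^{-\varphi(q)}\). Raise this to the power \(\nu_q-\lfloor\nu_q\rfloor\),
and multiply over all \(q\) and all factors \(h_1\), with multiplicity. This gives
\(\prod_lU(\alpha_l)\ge|a|^{-Q^2}\).

From now on, let \(B\) be given by Lemma~\ref{lem:round} for
\(\mathcal A=\{\alpha_1,\dots,\alpha_m\}\). Since \(L\ge Q^2\),
\begin{equation}\label{eq:lower}
\Bigl|\Delta\prod_lB(\alpha_l)\Bigr|\ge|a|^{L-Q^2}(12n^5)^{-m}\ge(12n^5)^{-m}.
\end{equation}

\emph{The upper bound.} Lemmas~\ref{lem:g} and~\ref{lem:round} give
\(|g(z)B(z)|\le54n^{1+r/4}\) for \(|z|=1+1/n\). By Cauchy's estimate, every
coefficient of \(gB\) obeys the same bound. For \(i,j<m\), the polynomial
\(z^{i+j}gB\) has degree at most \(n/5+n/12+n/22<n\), and is divisible by
\((z-1)^{d+1}\). So~\eqref{eq:kill} gives
\[
|\mu(z^{i+j}B)|=|\lambda_F(z^{i+j}gB)|
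\le n\cdot54n^{1+r/4}\cdot2n^{-r}=108\,n^{2-3r/4}.
\]
By Hadamard's inequality, the determinant in~\eqref{eq:hankel} has absolute value
at most \((108\,n^{5/2-3r/4})^m\). Comparing with~\eqref{eq:lower}, we get
\(n^{3r/4-15/2}\le1296\). This is false for \(r\ge11\) and large \(n\).
\end{proof}

It remains to construct \(B\).

\begin{proof}[Proof of Lemma~\ref{lem:round}]
List the roots of unity of order less than \(Q\) as \(\zeta_1,\dots,\zeta_J\), by
increasing argument, and write \(\theta_j=\theta_{\zeta_j}\). We have
\(J\le Q^2\le n\), and any two of these points are at distance at least
\(4/Q^2\ge2/n\). Round the exponents by setting
\[
e_j=\lceil\theta_1+\dots+\theta_j\rceil-\lceil\theta_1+\dots+\theta_{j-1}\rceil
\in\{0,1\}.
\]
The partial sums \(\sigma_j=\sum_{i\le j}(e_i-\theta_i)\) lie in \([0,1)\).

Fix \(z\in\C\), and put \(\rho_j=\max\{|z-\zeta_j|,1/n\}\). On the unit circle,
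the function \(\zeta\mapsto\ln\max\{|z-\zeta|,1/n\}\) is nondecreasing on one arc
and nonincreasing on the complementary arc. Its maximum and minimum differ by at
most \(\ln(3n)\) if \(|z|\le2\), and by at most \(\ln3\) otherwise. So the total
increase and the total decrease of the sequence \((\ln\rho_j)\) are each at most
\(\ln(3n)\). Summation by parts gives
\[
\sum_j(e_j-\theta_j)\ln\rho_j
=\sigma_J\ln\rho_J+\sum_{j<J}\sigma_j(\ln\rho_j-\ln\rho_{j+1}).
\]
The last sum has absolute value at most \(\ln(3n)\). Also \(\rho_J\ge1/n\), and
\(\rho_J\le3\) if \(|z|\le2\). Consequently,
\begin{equation}\label{eq:abel}
\prod_j\rho_j^{e_j}\ge\frac1{3n^2}\prod_j\rho_j^{\theta_j}\quad\text{for all }z,
\qquad
\prod_j\rho_j^{e_j}\le9n\prod_j\rho_j^{\theta_j}\quad\text{for }|z|\le2 .
\end{equation}

By comparing areas, fewer than \(n\) discs of radius \(n^{-3}\) cannot cover a
disc of radius \(n^{-2}\). So we can choose \(\zeta_j'\) within \(n^{-2}\) of
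\(\zeta_j\) and at distance at least \(n^{-3}\) from \(\mathcal A\). Define
\(B(z)=\prod_j(z-\zeta_j')^{e_j}\). Whenever \(|z-\zeta_j|\ge1/n\), the ratio
\(|z-\zeta_j'|/\rho_j\) lies in \([1-1/n,1+1/n]\). A product of at most \(n\) such
ratios lies in \([1/4,3]\).

If \(|z|=1+1/n\), then \(|z-\zeta_j|\ge1/n\) for every \(j\), and
\(\prod_j\rho_j^{\theta_j}=U(z)\). So~\eqref{eq:abel} gives
\(|B(z)|\le27n\,U(z)\).

If \(z\in\mathcal A\), then at most one index \(j\) has \(|z-\zeta_j|<1/n\). For
that index, \(|z-\zeta_j'|/\rho_j\ge n^{-2}\). Moreover,
\(\prod_j\rho_j^{\theta_j}\ge U(z)/n\), where the factor \(1/n\) covers the case
\(z=\zeta_j\). So~\eqref{eq:abel} gives
\[
|B(z)|\ge\frac1{4n^2}\cdot\frac1{3n^2}\cdot\frac{U(z)}n=\frac{U(z)}{12n^5}.\qedhere
\]
\end{proof}

We have not optimized the exponent \(11\). However, the polynomial losses in this
argument keep it from reaching the range of Theorem~\ref{thm:majsym}.

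\begin{problem}
Does Theorem~\ref{thm:tradeoff} hold for \(2^{-n}\le\eps\le n^{-1/2-\alpha}\), for
each fixed \(\alpha>0\)?
\end{problem}

\end{document}
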